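\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Mat{{\mathbb M}}
\newcommand\Ac{{\mathcal A}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Cx{{\mathbb C\langle x\rangle}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Imag{\operatorname{Im}}
\newcommand\ran{\operatorname{ran}}

\begin{document}

\title[Spectral and non-spectral polynomials]{Spectral and non-spectral polynomials in free semicircular operators}
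\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a matrix of polynomials or bounded rational functions in a free semicircular system is not spectral in the sense of Dunford unless its spectrum lies on a real algebraic curve. If the spectrum lies on no such curve, then complementary Haagerup--Schultz projections make arbitrarily small angles. The same holds for matrices over the group algebra of a virtually free group. A spectral scalar polynomial is shown to be similar to a normal operator and to be a function of a polynomial that is intertwined with its adjoint. Under an irreducibility hypothesis, this characterizes spectrality.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{DKU19}, Dykema and Krishnaswamy-Usha proved that an element of a finite von Neumann algebra can be {\em spectral}, in Dunford's sense~\cite{D54}, only if the angles between its complementary Haagerup--Schultz subspaces~\cite{HS09} stay away from zero. They deduced that Voiculescu's circular operator and the circular free Poisson operators are not spectral. In~\cite{DKU20} and~\cite{DKU23} they reached the same conclusion for certain other DT-operators. These results concern operators that have an explicit upper triangular model with a free off-diagonal corner. We know of no such model for $c^2+c^*$, where $c$ is circular, or for a general element of the group algebra of a free group.

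In this paper we treat arbitrary polynomials in a free semicircular system $s=(s_1,\ldots,s_n)$ and, more generally, all square matrices of bounded rational functions of $s$. For such an operator, spectrality is equivalent to the uniform lower bound on angles (Theorem~\ref{thm:finitetype}). Our main result, Theorem~\ref{thm:main}, says that {\em spectrality forces the spectrum to lie on a real algebraic curve}. In particular, no operator in this class whose spectrum has positive area is spectral. This applies to matrices over $\Cpx[\Gamma]$ for every virtually free group $\Gamma$ (Corollary~\ref{cor:groups}).

For a scalar polynomial $p$ we prove more (Theorem~\ref{thm:poly}). If $p(s)$ is spectral, then it is similar to a normal operator, and $p=h(q)$, where $h$ is a polynomial in one variable, $q(s)$ has real spectrum and $aq=q^*a$ for some nonzero self-adjoint polynomial $a$. The intertwining relation is also sufficient when $q-\lambda$ is irreducible for all $\lambda$ in the spectrum of $q(s)$. By Bergman's centralizer theorem~\cite{Be69}, a {\em normal} polynomial is a function of a self-adjoint one, so this is a version of that rigidity up to similarity. One consequence is that no nonconstant polynomial in $*$-free circular operators, without adjoints, is spectral.

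The proof compares left and right eigenvectors in representations of $C^*(s)$ other than the tracial one. For every irreducible linear pencil that is not invertible at $s$, we construct a representation in which it is the only irreducible pencil with a kernel (Theorem~\ref{thm:rep}). If $T$ is spectral, an eigenvector of $T$ in such a representation is accompanied by an eigenvector of $T^*$. So the linearizations of $T-z$ and $(T-z)^*$ have a common factor. The first is holomorphic in $z$ and the second is antiholomorphic, which confines $z$ to a curve.

These representations are semicircular analogues of the eigenstate representations of Paschke~\cite{Pa01} and the multiplicative representations of Kuhn and Steger~\cite{KS04} for free groups. The commutator argument in Proposition~\ref{prop:gap} adapts the one used for the Atiyah property in~\cite{SS15,MSY23}. Lemma~\ref{lem:hankel} is essentially due to Miyagawa~\cite{Mi22,Mi26}, following Duchamp and Reutenauer~\cite{DR97}. Recently, Collins, Kitagawa, Miyagawa, Yuan and Zhong~\cite{CKMYZ} proved that the Brown measure of a polynomial in $s$ has the whole spectrum as its support. They also study the Dyson equations of the irreducible blocks of a linearization, under a condition that excludes certain intertwiners. We do not use their results.

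Section~\ref{sec:prelim} recalls what is needed about angles, semicircular systems and pencils. Section~\ref{sec:nilp} shows that a lower bound on angles makes a rational operator spectral with nilpotent radical part. Section~\ref{sec:pencils} contains estimates for irreducible pencils, and Section~\ref{sec:rep} constructs the representations. The main theorem is proved in Section~\ref{sec:nonspec}, and scalar polynomials are the subject of Section~\ref{sec:poly}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral operators and angles}

Let $\Mcal$ be a von Neumann algebra with a faithful normal tracial state $\tau$. For $T\in\Mcal$ we write $\mu_T$ for the Brown measure~\cite{B83}, and $P(T,B)\in W^*(T)$ for the Haagerup--Schultz projection of a Borel set $B$. We call $T$ {\em s.o.t.-quasinilpotent} if $\mu_T=\delta_0$. An operator is spectral if and only if it is similar to the sum of a normal operator and a commuting quasinilpotent one.

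\begin{defi}[\cite{DKU19}]
$T$ has the {\em UNZA property} if the angles between the ranges of $P(T,B)$ and $P(T,B^c)$ are bounded away from zero, over all Borel sets $B$ with $0<\mu_T(B)<1$.
\end{defi}

\begin{thm}[\cite{DKU19}]\label{thm:dku}
Spectral elements of $\Mcal$ have the UNZA property. Moreover, $T\in\Mcal$ has the UNZA property if and only if
\begin{equation}\label{eq:NQ}
STS^{-1}=N+Q
\end{equation}
for some $S,N,Q\in\Mcal$ with $S$ invertible, $N$ normal, $Q$ s.o.t.-quasinilpotent and $NQ=QN$. In this case $P(N+Q,B)=1_B(N)$ for all Borel sets $B$.
\end{thm}

We say that $T$ is of {\em finite type} if~\eqref{eq:NQ} holds with $Q$ nilpotent. Such an operator is spectral. Recall also that an element of $\Mcal$ that is bounded below is invertible.

\subsection{Semicircular systems}

Let $\Fc$ be the full Fock space over $\Cpx^n$, with orthonormal basis $(e_w)$ indexed by words in $\{1,\ldots,n\}$ and vacuum $\Omega$. Let $l_i$ and $r_i$ be the left and right creation operators, and put $s_i=l_i+l_i^*$. We write $\Ac=C^*(s)$ and $\Nc=W^*(s)$. The vacuum state $\tau$ is a faithful trace on $\Nc$, and $\Fc=L^2(\Nc,\tau)$. If $P_\Omega$ is the projection onto $\Cpx\Omega$, then
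\begin{equation}\label{eq:dual}
r_i^*s_j-s_jr_i^*=\delta_{ij}P_\Omega .
\end{equation}
The algebra $\Ac$ has no nontrivial projections (see~\cite[Theorem~7.1]{HST06}), so its elements have connected spectra. By the universal property of the Cuntz--Toeplitz algebra, any isometries $V_1,\ldots,V_n$ with orthogonal ranges define a representation of $\Ac$ by $s_i\mapsto V_i+V_i^*$.

For $w=i_1\cdots i_m$, the Wick word
\begin{equation}\label{eq:wick}
W_w=\sum_{j=0}^m l_{i_1}\cdots l_{i_j}l_{i_{j+1}}^*\cdots l_{i_m}^*
\end{equation}
is the polynomial in $s$ with $W_w\Omega=e_w$. Its adjoint is the Wick word of the reversal of $w$, and $s_iW_w=W_{iw}+\delta_{i,i_1}W_{i_2\cdots i_m}$. Estimating the terms with a given $j$ separately gives the Haagerup--Bo\.zejko inequality
\begin{equation}\label{eq:haagerup}
\Big\|\sum_{|w|=m}f(w)W_w\Big\|\le(m+1)\Big(\sum_{|w|=m}|f(w)|^2\Big)^{1/2}.
\end{equation}
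On $\Mat_k(\Nc)$ we use $E=\mathrm{id}\otimes\tau$ and the unnormalized trace $\tau_k=\Tr\otimes\tau$. Representations of $\Ac$ are applied to matrices entrywise.

\subsection{Linear pencils and rational operators}

Let $\Cx$ be the free algebra on self-adjoint generators $x_1,\ldots,x_n$. A {\em pencil} is an expression $L=A_0+\sum_{i=1}^nA_ix_i$ with complex $k'\times k$ matrices $A_i$. When $L$ is used as an operator, it stands for $L(s)$. For a subspace $W\subseteq\Cpx^k$ put $L[W]=\sum_{i=0}^nA_iW$.

\begin{defi}
A $k\times k$ pencil $L$ is {\em full} if $\dim L[W]\ge\dim W$ for all $W$. It is {\em irreducible} if, in addition, the inequality is strict for $0\ne W\ne\Cpx^k$. Two pencils are {\em equivalent} if they differ by left and right multiplication by invertible scalar matrices.
\end{defi}

Both properties pass to $L^*$. If $L(s)$ is injective, then $L$ is full, by comparison of von Neumann dimensions. A full pencil is equivalent to a block upper triangular pencil with irreducible diagonal blocks, called its {\em factors}. They are unique up to order and equivalence; this is the Jordan--H\"older theorem for semistable quiver representations~\cite{K94}. The factors of $L^*$ are the adjoints of the factors of $L$. Moreover, $L(s)$ is invertible if and only if $K(s)$ is invertible for every factor $K$. We also need Schur's lemma.

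\begin{lemma}\label{lem:schur}
Let $L,L'$ be irreducible and let $L'Y=Y'L$ for scalar matrices $Y\ne0$ and $Y'$. Then $Y$ and $Y'$ are invertible. If $L'=L$, then $Y$ is a multiple of the identity.
\end{lemma}
\begin{proof}
Since $L'[\ran Y]=\ran Y'$, we have $\operatorname{rank}Y'\ge\operatorname{rank}Y$, with equality only if $Y$ is onto. Since $L[\ker Y]\subseteq\ker Y'$, we have $\operatorname{rank}Y'\le\operatorname{rank}Y$, with equality only if $Y$ is injective. This proves the first claim. For the second, apply the first to $(Y-\lambda,Y'-\lambda)$, where $\lambda$ is an eigenvalue of $Y$.
\end{proof}

We call $T\in\Mat_d(\Ac)$ {\em rational} if $T=D-CL_0(s)^{-1}B$ for scalar matrices $B,C,D$ and a pencil $L_0$ with $L_0(s)$ invertible. The rational operators include all matrices whose entries are obtained from $s$ by algebraic operations and by taking inverses that exist in $\Ac$; see~\cite{HMS18}. The pencil
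\begin{equation}\label{eq:lin}
L_z=\begin{pmatrix}D-z&C\\B&L_0\end{pmatrix}
=\begin{pmatrix}1&CL_0^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}T-z&0\\0&L_0\end{pmatrix}
\begin{pmatrix}1&0\\L_0^{-1}B&1\end{pmatrix}
\end{equation}
is called a {\em linearization} of $T-z$.

Finally, we recall the Dyson equation. For a possibly rectangular pencil $L$ and $\eta>0$, put
\[
H=\begin{pmatrix}0&L^*\\L&0\end{pmatrix}=H_0+\sum_{i=1}^nH_ix_i,\qquad
G=(H(s)-i\eta)^{-1},\qquad M_\eta=E(G),
\]
and $\Sc(b)=\sum_{i=1}^nH_ibH_i$. By~\cite{L99,HRS07}, $M=M_\eta$ is the unique matrix with $\Imag M>0$ and
\begin{equation}\label{eq:dyson}
M^{-1}=H_0-i\eta-\Sc(M).
\end{equation}
Taking imaginary parts gives
\begin{equation}\label{eq:imag}
\Imag M=M\big(\eta+\Sc(\Imag M)\big)M^*.
\end{equation}
With $C_i=-MH_i$, we have the $L^2$-expansion
\begin{equation}\label{eq:expansion}
G=\sum_{w=i_1\cdots i_m}C_{i_1}\cdots C_{i_m}M\otimes W_w .
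\end{equation}
Indeed, iterating~\eqref{eq:imag} shows that the coefficients are square summable. By~\eqref{eq:dyson} and the recursion for Wick words, $H(s)-i\eta$ maps the sum to $1$.

\section{Angles and nilpotency}\label{sec:nilp}

For $y$ affiliated with $\Mcal$, let $\Psi(y)=\tau(\log(1+y^*y))$. This is an increasing function of the singular values of $y$. Integrals over subsets of $\Cpx$ are taken with respect to area.

\begin{prop}\label{prop:nilp}
Let $Z=N+Q\in\Mcal$, where $N$ is normal, $Q$ is s.o.t.-quasinilpotent and $NQ=QN$. Suppose that for some $\beta>0$,
\[
\int_{|z|\le\|Z\|+1}\Psi\big(\eta(Z-z)^{-1}\big)\,dz=O(\eta^\beta)\qquad(\eta\to0).
\]
Then $Q^m=0$ whenever $m\ge1$ and $(m+1)\beta>2$.
\end{prop}
\begin{proof}
Let $0<r<1/2$ and partition the plane into squares $B$ of diameter $r/2$. For each $B$ with $e_B=1_B(N)\ne0$, choose $\lambda_B\in B\cap\sigma(N)$. The projection $e_B$ commutes with $Z$, by Fuglede's theorem. Put $Z_B=(Z-\lambda_B)e_B$. We work in $e_B\Mcal e_B$ with the restriction of $\tau$.

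By Theorem~\ref{thm:dku}, the Brown measure of $Z_B$ is carried by $\{|z|\le r/2\}$. Therefore $\tau(\log|1-uZ_B|)$ is finite for $|u|\le1/r$, and has mean zero on the circles $|u|=\rho\le1/r$. The function
\[
u\mapsto\tau\big(\log(|1-uZ_B|^2+|Z_B^m|^2)\big)
\]
is subharmonic, being twice the logarithm of the Fuglede--Kadison determinant of a holomorphic column. By multiplicativity of the determinant, it equals
\[
2\tau(\log|1-uZ_B|)+\Psi\big(Z_B^m(1-uZ_B)^{-1}\big)
\]
for $|u|\le1/r$. (See~\cite{B83,HS07} for these properties of the determinant.) Hence $\Psi(Z_B^m)$ is at most the mean of $\Psi(Z_B^m(1-uZ_B)^{-1})$ on each of those circles.

Writing $\zeta=1/u$, we have
\[
Z_B^m(1-uZ_B)^{-1}=-\zeta^{m+1}(Z-\lambda_B-\zeta)^{-1}e_B-\sum_{j=0}^{m-1}\zeta^{m-j}Z_B^j .
\]
For $r\le|\zeta|\le2r$, the last sum has norm at most $Cr$, with $C$ independent of $r$ and $B$. Use the inequality $\log(1+(a+b)^2)\le2\log(1+a^2)+2b^2$ on singular values, and average over this annulus. This gives
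\[
\Psi(Z_B^m)\le\frac{2}{3\pi r^2}\int_{|z|\le\|Z\|+1}\Psi\big((2r)^{m+1}(Z-z)^{-1}e_B\big)\,dz+2C^2r^2\tau(e_B).
\]
Since $\Psi$ is additive on direct sums, summing over $B$ yields
\[
\Psi\Big(\big(\textstyle\sum_BZ_B\big)^m\Big)=O\big(r^{(m+1)\beta-2}+r^2\big).
\]
But $\|\sum_BZ_B-Q\|\le r/2$. Letting $r\to0$ gives $\Psi(Q^m)=0$.
\end{proof}

\begin{lemma}\label{lem:loj}
A rational operator $T$ has finitely many eigenvalues. For each $R>0$ there is $\beta>0$ with $\int_{|z|\le R}\Psi(\eta(T-z)^{-1})\,dz=O(\eta^\beta)$.
\end{lemma}
\begin{proof}
Let $L_z$ be a linearization, of size $k$, and put
\[
\theta(z,\eta)=\tau_k\big(\eta^2(L_z^*L_z+\eta^2)^{-1}\big)=\tfrac12\eta\Tr\Imag M_\eta(z).
\]
This function is bounded, and is continuous for $\eta>0$. It is semialgebraic, by the uniqueness in~\eqref{eq:dyson} and the Tarski--Seidenberg theorem. As $\eta\downarrow0$, it decreases to a limit that is nonzero exactly on the set $F$ of eigenvalues of $T$. The set $F$ is semialgebraic, and it is countable because eigenvalues are atoms of $\mu_T$. So it is finite.

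Let $\rho(z)=\min(1,\operatorname{dist}(z,F))$. By Dini's theorem, $\rho(z)\theta(z,\eta)$ extends continuously by $0$ to $\eta=0$. The \L ojasiewicz inequality~\cite[Corollary~2.6.7]{BCR} now gives $C,\beta>0$ with $\rho(z)\theta(z,\eta)\le C\eta^\beta$ for $|z|\le R$ and $\eta\le1$. For $z\notin F$, it follows that
\[
\tau_k\big(\log(1+\eta^2|L_z|^{-2})\big)=\int_0^\eta2\theta(z,t)\,\frac{dt}t\le\frac{2C\eta^\beta}{\beta\rho(z)}.
\]
By~\eqref{eq:lin}, $(T-z)^{-1}$ is a corner of $L_z^{-1}$, and $1/\rho$ is locally integrable in the plane.
\end{proof}

\begin{thm}\label{thm:finitetype}
For a rational operator $T$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ has the UNZA property;
\item $T$ is spectral;
\item $T$ is of finite type.
\end{enumerate}
\end{thm}
\begin{proof}
Only (i)$\Rightarrow$(iii) needs proof. Write $T$ as in~\eqref{eq:NQ}. The estimate in Lemma~\ref{lem:loj} is preserved by similarity, so Proposition~\ref{prop:nilp} shows that $Q$ is nilpotent.
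\end{proof}

The property of finite type is visible in every representation of $\Ac$.

\begin{lemma}\label{lem:left}
Let $T\in\Mat_d(\Ac)$ be of finite type, with $Q^m=0$. Let $\pi$ be a unital representation of $\Ac$ and let $\pi(T)\xi=z\xi$, $\xi\ne0$. Then there is $\zeta$ with $(\pi(T)^*-\bar z)^m\zeta=0$ and $\langle\xi,\zeta\rangle\ne0$. In particular, $\pi(T)^*-\bar z$ is not injective.
\end{lemma}
\begin{proof}
The representation of $\Mat_d(\Ac)$ is a subrepresentation of the restriction of a representation of the C$^*$-algebra $\Mat_d(\Nc)$. We work in the latter and omit it from the notation.

From $(N-z)S\xi=-QS\xi$ we get $(N-z)^mS\xi=0$. Since $N$ is normal, $(N-z)^*S\xi=0$. Hence $((N+Q-z)^*)^mS\xi=(Q^*)^mS\xi=0$. Thus $S^*S\xi$ is killed by $(T^*-\bar z)^m$, and $\langle\xi,S^*S\xi\rangle>0$. Let $\zeta$ be the projection of $S^*S\xi$ onto the original space, which reduces $T$.
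\end{proof}

\section{Estimates for irreducible pencils}\label{sec:pencils}

The {\em Hankel rank} of $\sum_wf(w)W_w\in L^2(\Nc)$ is the rank of the matrix $(f(uv))_{u,v}$. By~\eqref{eq:expansion}, each entry of $G$ has Hankel rank at most the size of $H$. A bound on the Hankel rank passes to weak limits. We include a proof of the following lemma, for which see~\cite{Mi22,Mi26}.

\begin{lemma}\label{lem:hankel}
An element of $L^2(\Nc)$ with finite Hankel rank belongs to $\Ac$.
\end{lemma}
\begin{proof}
The functions $f(u\,\cdot)$ span a finite dimensional subspace of $\ell^2$ that is invariant under the maps $g\mapsto g(u\,\cdot)$. On its unit ball,
\[
\sum_{|u|=m}\|g(u\,\cdot)\|^2=\sum_{|w|\ge m}|g(w)|^2
\]
tends to zero uniformly. So for some $m$ this quantity is at most $\|g\|^2/2$ on the whole subspace. By iteration, $\sum_{|w|\ge jm}|f(w)|^2\le2^{-j}\|f\|^2$. Now~\eqref{eq:haagerup} shows that the Wick series converges in norm.
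\end{proof}

For a $k'\times k$ pencil $L$, put $R_\eta=(L^*L+\eta^2)^{-1}$ and $t_\eta=\tau_k(R_\eta)$.

\begin{lemma}\label{lem:growth}
Suppose $L(s)$ is not bounded below, but is bounded below on $e^\perp\otimes\Fc$ for every unit vector $e\in\Cpx^k$. Then $t_\eta\to\infty$ as $\eta\to0$, and there is $c>0$ such that $E(R_\eta)\ge ct_\eta$ for small $\eta$.
\end{lemma}
\begin{proof}
The quantity $t_\eta$ is monotone in $\eta$; suppose it is bounded. Then $R_\eta L^*$ is bounded in $L^2$. It is a corner of $G$, so by Lemma~\ref{lem:hankel} it has a weak limit point with entries in $\Ac$. Since $R_\eta L^*L=1-\eta^2R_\eta\to1$ in $L^1$, this limit point is a bounded left inverse of $L(s)$. This is a contradiction, so $t_\eta\to\infty$.

By hypothesis, $L^*L+ee^*\otimes1$ is invertible for every unit vector $e$. By compactness of the sphere, it is at least $2c$ for some $c>0$ independent of $e$. Multiplying by $R_\eta$ and taking traces gives $2ct_\eta\le k+\langle E(R_\eta)e,e\rangle$.
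\end{proof}

The next result says that an overdetermined system has no approximate solutions.

\begin{prop}\label{prop:gap}
Let $L$ be a $k'\times k$ pencil with $\dim L[W]>\dim W$ for every nonzero subspace $W\subseteq\Cpx^k$. Then $L(s)$ is bounded below.
\end{prop}
\begin{proof}
We use induction on $k$. We may assume $L[\Cpx^k]=\Cpx^{k'}$, and then $k'>k$. Suppose $L(s)$ is not bounded below. By the induction hypothesis (or trivially, if $k=1$), Lemma~\ref{lem:growth} applies.

Let $P\in\Mat_{k'}(\Nc)$ be the projection onto $\ker L(s)^*$. Then $PL=0$ and $\tau_{k'}(P)\ge k'-k>0$. For $i\ge1$, equation~\eqref{eq:dual} gives
\[
P(A_i\otimes P_\Omega)R_\eta^{1/2}=P(1\otimes r_i^*)LR_\eta^{1/2}.
\]
The left side has rank at most $k$, and the right side has norm at most $1$. So the square of the Hilbert--Schmidt norm is at most $k$. Computing it from the left side, we get
\[
k\ge\Tr\big(A_i^*E(P)A_iE(R_\eta)\big)\ge ct_\eta\Tr\big(A_i^*E(P)A_i\big).
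\]
Since $t_\eta\to\infty$ and $E$ is faithful, $P(A_i\otimes1)=0$ for all $i\ge1$. Then $PL=0$ gives $P(A_0\otimes1)=0$ as well. As $L[\Cpx^k]=\Cpx^{k'}$, we conclude $P=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:irr}
Let $L$ be an irreducible $k\times k$ pencil with $L(s)$ not invertible. Then $\sum_{i=1}^nH_i^2$ is invertible, and the following hold as $\eta\to0$.
\begin{enumerate}[(i)]
\item $t_\eta\to\infty$ and $c\eta t_\eta\le\Imag M_\eta\le\eta t_\eta$, for some $c>0$.
\item $M_\eta$ is bounded, and $\tau_k(1_{[0,\eta]}(|L|))=O(\eta)$.
\item If $f\in\Cpx^k\otimes\Fc$ and $L(s)f\in\Cpx^k\otimes\Omega$, then $f=0$.
\end{enumerate}
\end{prop}
\begin{proof}
If $e\ne0$ and $A_ie=0$ for all $i\ge1$, then $\dim L[\Cpx e]\le1$. This forces $k=1$ and makes $L$ a nonzero constant, which is excluded. The same holds for $L^*$, so $\sum_{i\ge1}H_i^2$ is invertible.

Neither $L(s)$ nor $L(s)^*$ is bounded below. By Proposition~\ref{prop:gap}, Lemma~\ref{lem:growth} applies to both. Put $R'_\eta=(LL^*+\eta^2)^{-1}$. Then $\tau_k(R'_\eta)=t_\eta$ and
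\begin{equation}\label{eq:diag}
\Imag G=\eta\,(R_\eta\oplus R_\eta').
\end{equation}
This proves (i). From (i) and~\eqref{eq:imag},
\[
\eta t_\eta\ge M_\eta\Sc(\Imag M_\eta)M_\eta^*\ge c\eta t_\eta\,M_\eta\Big(\sum_{i\ge1}H_i^2\Big)M_\eta^*,
\]
so $M_\eta$ is bounded. Then $\eta t_\eta$ is bounded, and $\tau_k(1_{[0,\eta]}(|L|))\le2\eta^2t_\eta$ gives (ii). In particular, $L(s)$ is injective.

Finally, if $L(s)f=g\otimes\Omega$, then
\[
ct_\eta\|g\|^2\le\langle E(R'_\eta)g,g\rangle=\langle L^*R'_\eta Lf,f\rangle\le\|f\|^2.
\]
Hence $g=0$, and so $f=0$.
\end{proof}

\section{Representations in which only one pencil has a kernel}\label{sec:rep}

\begin{thm}\label{thm:rep}
Let $L$ be an irreducible pencil with $L(s)$ not invertible. There is a unital representation $\pi_L$ of $\Ac$ such that $\ker\pi_L(L)$ is one dimensional, while $\pi_L(L')$ is injective for every irreducible pencil $L'$ that is not equivalent to $L$.
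\end{thm}
\begin{proof}
Let $k$ be the size of $L$. By Proposition~\ref{prop:irr}, along some sequence $\eta\to0$ we have
\[
M_\eta\to M,\qquad\frac{\Imag M_\eta}{\eta t_\eta}\to v,
\]
where $v$ is positive definite. By~\eqref{eq:dyson}, \eqref{eq:imag} and $t_\eta\to\infty$, the matrix $M$ is invertible and
\begin{equation}\label{eq:limit}
M^{-1}=H_0-\Sc(M),\qquad v=\sum_{i=1}^nC_ivC_i^*,\quad\text{where }C_i=-MH_i.
\end{equation}

\smallskip\noindent{\em Step 1: a representation in which $H$ has a kernel.}
Let $\Kc$ be a Hilbert space with a basis $\Xi_1,\ldots,\Xi_{2k}$ satisfying $\langle\Xi_a,\Xi_b\rangle=v_{ab}$, where inner products are linear in the first variable. Regard $\Xi$ as a column. Define operators $J_i$ on $\Kc$ by $J_i\Xi_a=\sum_b(C_i)_{ab}\Xi_b$. By~\eqref{eq:limit}, the map $J=(J_1,\ldots,J_n):\Kc\to\Kc^n$ is an isometry.

We use its isometric dilation~\cite{Po89}. Let $\Dc=\Kc^n\ominus J\Kc$, and let $\iota_i:\Kc\to\Kc^n$ be the coordinate inclusions. On $\Hc=\Kc\oplus(\Fc\otimes\Dc)$ define $V_i$ to be $l_i\otimes1$ on $\Fc\otimes\Dc$, and
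\[
V_iy=J_i^*y\oplus(\Omega\otimes P_\Dc\iota_iy)\qquad(y\in\Kc).
\]
The $V_i$ are isometries with orthogonal ranges, and $V_i^*y=J_iy$ for $y\in\Kc$. Counting dimensions gives $\sum_iV_i\Kc=\Kc\oplus(\Omega\otimes\Dc)$, so $\sum_iV_iV_i^*=1$. Let $\pi$ be the representation of $\Ac$ with $\pi(s_i)=V_i+V_i^*$.

Since $V_i^*\Xi=C_i\Xi$, we have
\[
\Big(H_0+\sum_iH_iV_i^*\Big)\Xi=M^{-1}\Xi,\qquad
\Xi=\sum_iV_iV_i^*\Xi=-M\sum_iH_iV_i\Xi .
\]
Therefore $\pi(H)\Xi=0$. Split $\Xi=(\xi,\zeta)$ into two columns of length $k$. Then $\pi(L)\xi=0$ and $\pi(L^*)\zeta=0$.

\smallskip\noindent{\em Step 2: $\xi$ and $\zeta$ generate orthogonal subspaces.}
We claim that
\begin{equation}\label{eq:state}
\big(\langle\pi(y)\Xi_a,\Xi_b\rangle\big)_{a,b}=\lim\frac{E(y\Imag G)}{\eta t_\eta}\qquad(y\in\Ac).
\end{equation}
The maps on the right are uniformly bounded, so it suffices to take $y=W_w$ with $w=i_1\cdots i_m$. By~\eqref{eq:wick}, the left side is then
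\begin{equation}\label{eq:sum}
\sum_{j=0}^mC_{i_m}\cdots C_{i_{j+1}}\,v\,C_{i_j}^*\cdots C_{i_1}^*.
\end{equation}
Now form the same sum for $\eta>0$, with $C_i=-M_\eta H_i$ and with $M_\eta-M_\eta^*$ in place of $v$. Because $C_iM_\eta^*=M_\eta C_i^*$, it telescopes to
\[
C_{i_m}\cdots C_{i_1}M_\eta-M_\eta^*C_{i_m}^*\cdots C_{i_1}^*.
\]
By~\eqref{eq:expansion}, this equals $E(W_w(G-G^*))$. Dividing by $2i\eta t_\eta$ and passing to the limit gives~\eqref{eq:sum}, which proves the claim.

Let $\Hc_L$ be the closed span of the vectors $\pi(y)\xi_a$, and let $\pi_L$ be the subrepresentation on $\Hc_L$. By~\eqref{eq:diag} and~\eqref{eq:state}, $\Hc_L$ is orthogonal to all the entries of $\zeta$.

\smallskip\noindent{\em Step 3: kernels in $\Hc_L$.}
Let $L'$ be irreducible of size $k'$, and let $0\ne\xi'\in\Cpx^{k'}\otimes\Hc_L$ satisfy $\pi(L')\xi'=0$. Then $L'(s)$ is not invertible. Let $f$ be the component of $\xi'$ in $\Cpx^{k'}\otimes\Fc\otimes\Dc$. The compression of $\pi(s_i)$ to $\Fc\otimes\Dc$ is $s_i\otimes1$, and $\pi(s_i)\Kc\subseteq\Kc\oplus(\Omega\otimes\Dc)$. So
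\[
(L'(s)\otimes1)f\in\Cpx^{k'}\otimes\Omega\otimes\Dc .
\]
Proposition~\ref{prop:irr}(iii) gives $f=0$. Thus the entries of $\xi'$ lie in $\Kc$ and are orthogonal to those of $\zeta$. Consequently $\xi'=Y\xi$ for a nonzero scalar $k'\times k$ matrix $Y$.

Consider the linear map $\rho\mapsto\pi(\rho)\Xi$ on the space of $1\times2k$ pencils, which has dimension $2k(n+1)$. Its range is
\[
\Kc+\sum_i\pi(s_i)\Kc=\sum_iV_i\Kc,
\]
which has dimension $2kn$. So its kernel has dimension $2k$. The rows of $H$ lie in the kernel, and they are linearly independent because $\sum_{i\ge1}H_i^2$ is invertible. Hence they span the kernel.

The rows of $(L'Y,\,0)$ also lie in this kernel, so they are linear combinations of the rows of $H$. Comparing the first $k$ columns gives $L'Y=Y'L$ for a scalar matrix $Y'$. By Lemma~\ref{lem:schur}, $L'$ is equivalent to $L$, and $\xi'\in\Cpx\xi$ if $L'=L$.
\end{proof}

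\section{Non-spectral rational operators}\label{sec:nonspec}

By a {\em real algebraic curve} we mean the zero set in $\Cpx$ of a nonzero real polynomial in $\operatorname{Re}z$ and $\Imag z$.

\begin{thm}\label{thm:main}
Let $T$ be a rational operator whose spectrum is not contained in a real algebraic curve. Then $T$ fails to have the UNZA property, and is not spectral.

More precisely, suppose $T$ is rational and has the UNZA property, and let $L_z$ be a linearization of $T-z$. Then for every $z\in\sigma(T)$ other than the finitely many eigenvalues, $L_z$ and $L_z^*$ have a common factor $K$ with $K(s)$ not invertible, and these $z$ lie on a real algebraic curve.
\end{thm}
\begin{proof}
It suffices to prove the second assertion. By Theorem~\ref{thm:finitetype}, $T$ is of finite type. Let $z\in\sigma(T)$ not be an eigenvalue. Then $L_z(s)$ is injective, so $L_z$ is full. Put $L_z$ in block upper triangular form with irreducible diagonal blocks, and let $K$ be the first block for which $K(s)$ is not invertible.

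The operator $\pi_K(K)$ has a kernel and the earlier diagonal blocks are invertible. Back substitution therefore gives a nonzero vector in $\ker\pi_K(L_z)$. By~\eqref{eq:lin}, $z$ is an eigenvalue of $\pi_K(T)$. By Lemma~\ref{lem:left} and~\eqref{eq:lin} again, $\pi_K(L_z^*)$ has a kernel. Then $\pi_K(K')$ has a kernel for some factor $K'$ of $L_z^*$. By Theorem~\ref{thm:rep}, $K'$ is equivalent to $K$.

It remains to find the curve. Put $L^\sharp_w=(L_{\bar w})^*$. The coefficients of $L_z$ and $L_w^\sharp$ are complex affine functions of $z$ and $w$, respectively. Let $\Sigma$ be the set of $(z,w)\in\Cpx^2$ such that $L_z$ and $L_w^\sharp$ are full and have a common factor $K$ with the following property:
\begin{equation}\label{eq:finite}
K\text{ is a factor of }L^\sharp_{w'}\text{ for only finitely many }w'\in\Cpx.
\end{equation}
Fullness, irreducibility and being a factor are expressed by polynomial equations in finitely many complex variables, together with Boolean operations and quantifiers. By Chevalley's theorem, they are constructible conditions. Finiteness of the fiber in a constructible family is also a constructible condition. So $\Sigma$ is constructible.

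Each $L_z$ has finitely many factors up to equivalence. Hence, by~\eqref{eq:finite}, for each $z$ there are only finitely many $w$ with $(z,w)\in\Sigma$. It follows that $\dim\Sigma\le1$, so some nonzero polynomial $\Phi(z,w)$ vanishes on $\Sigma$.

The factor $K$ found in the first part of the proof satisfies~\eqref{eq:finite}. Indeed, an infinite constructible subset of $\Cpx$ is cofinite. If~\eqref{eq:finite} failed, $K$ would be a factor of $L_{w'}^\sharp$ for some $|w'|>\|T\|$. But $L^\sharp_{w'}(s)$ is then invertible, while $K(s)$ is not. Thus $(z,\bar z)\in\Sigma$, and $\Phi(z,\bar z)=0$. The function $|\Phi(z,\bar z)|^2$ is a nonzero real polynomial, and a curve can be enlarged to contain the eigenvalues.
\end{proof}

\begin{cor}\label{cor:groups}
Let $\Gamma$ be a virtually free group and let $T\in\Mat_d(\Cpx[\Gamma])$ act on $\ell^2(\Gamma)^d$. Then $T$ is spectral if and only if it has the UNZA property, and in that case $\sigma(T)$ lies on a real algebraic curve.
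\end{cor}
\begin{proof}
The spectrum and the UNZA property depend only on $W^*(T)$ with its trace. Moreover, Theorem~\ref{thm:dku} and Proposition~\ref{prop:nilp} may be applied inside $W^*(T)$. So it suffices to find a rational operator with the $*$-distribution of $T$.

We may assume that $\Gamma$ is finitely generated. If $\mathbb F_m$ is a free subgroup of index $r$, then $\Cpx[\Gamma]$ embeds in $\Mat_r(\Cpx[\mathbb F_m])$, preserving the involution and the normalized trace. It is therefore enough to realize $m$ $*$-free Haar unitaries as rational operators.

Take $n=8(m+1)$ and let $X_0,\ldots,X_m$ be $2\times2$ matrices whose entries are $*$-free circular operators, each of the form $(s_a+is_b)/\sqrt2$. The $X_j$ are $*$-free circular operators that are $*$-free from $\Mat_2(\Cpx)$; see~\cite{VDN}. Let $g_j$ be the first column of $X_j$. By Proposition~\ref{prop:gap}, $g_j^*g_j$ is invertible. So the range projection $p_j=g_j(g_j^*g_j)^{-1}g_j^*$ of $X_je_{11}$ is rational, and it has normalized trace $1/2$.

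Multiplying the $X_j$ on the left by Haar unitaries $U_j$, $*$-free from each other and from everything else, does not change their joint distribution with $\Mat_2(\Cpx)$. It replaces $p_j$ by $U_jp_jU_j^*$. Hence the $p_j$ are free. The operators $(2p_0-1)(2p_j-1)$, $1\le j\le m$, are then $*$-free Haar unitaries.
\end{proof}

\begin{example}
If $u_1,\ldots,u_m$ are the generators of a free group and $m\ge2$, then the spectrum of $u_1+\cdots+u_m$ is a disc~\cite{HL00}. So this operator is not spectral. The corollary fails for every group containing $\mathbb Z^2$, since the sum of the generators of $\mathbb Z^2$ is normal and has a disc as its spectrum. Likewise, Theorem~\ref{thm:main} does not extend to all of $\Ac$: a continuous function of $s_1$ can have a square as its spectrum.
\end{example}

\section{Spectral polynomials}\label{sec:poly}

A nonconstant $f\in\Cx$ is {\em irreducible} if it is not a product of two nonconstant polynomials. It is {\em composite} if $f=h(q)$ with $h\in\Cpx[t]$ of degree at least $2$. Every nonconstant $p$ can be written as $h(q)$ with $q$ non-composite and $q(0)=0$. We will use the following facts, in which $X$ ranges over $\Mat_j(\Cpx)^n$.

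\begin{enumerate}[(F1)]
\item If $q$ is non-composite, then $q-\lambda$ is irreducible for all but finitely many $\lambda\in\Cpx$ \cite[Theorem~3.2]{Vo20}.
\item If $f\in\Cx$ is nonconstant, then $\det f(X)$ is nonconstant for all large $j$, and it is irreducible for all large $j$ if $f$ is irreducible. A square matrix over $\Cx$ whose determinant does not always vanish is either invertible over $\Cx$ or has nonconstant determinant for all large $j$ \cite[Lemma~2.2, Theorem~2.9]{HKV22}.
\item If $f(X)$ and $g(X)$ have the same eigenvalues for all $j$ and $X$, then $fa=ag$ for some nonzero $a\in\Cx$ \cite[Corollary~4.4]{Vo20}.
\item Two elements of $\Cx$ with a nonzero common left multiple generate a principal left ideal \cite[Chapter~2]{Co06}.
\end{enumerate}

Let $f$ be irreducible. By Higman's linearization, $f\oplus1$ differs from a pencil by left and right multiplication by invertible matrices over $\Cx$. By (F2), this pencil is full and exactly one of its factors, say $K$, fails to be invertible over $\Cx$. Eliminating the other factors gives
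\begin{equation}\label{eq:assoc}
f\oplus1=U(K\oplus1)V,\qquad U,V\text{ invertible over }\Cx,
\end{equation}
with identity blocks of suitable sizes. By Proposition~\ref{prop:irr}(ii), $f(s)$ is injective and $f(s)^{-1}$ is in weak $L^1$. Taking products, we recover the fact~\cite{SS15} that a nonconstant polynomial in $s$ has no eigenvalues.

\begin{thm}\label{thm:poly}
Let $p=h(q)\in\Cx$ be nonconstant, with $q$ non-composite and $q(0)=0$. Consider the condition
\begin{equation}\label{eq:intertwine}
a\,(\omega q)=(\omega q)^*a\quad\text{for some }|\omega|=1\text{ and some nonzero }a=a^*\in\Cx .
\end{equation}
\begin{enumerate}[(i)]
\item If $p(s)$ has the UNZA property, then~\eqref{eq:intertwine} holds with an $\omega$ for which $\omega q(s)$ has real spectrum, and $p(s)$ is similar in $\Nc$ to a normal operator.
\item If $q-\lambda$ is irreducible for every $\lambda\in\sigma(q(s))$, then $p(s)$ is spectral if and only if~\eqref{eq:intertwine} holds.
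\item If $q-\lambda$ is irreducible for every $\lambda\in\Cpx$, then $p(s)$ is spectral if and only if $q$ is a scalar multiple of a self-adjoint polynomial.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The operator $T=p(s)$ is of finite type by Theorem~\ref{thm:finitetype}. The set $I=\sigma(q(s))$ is connected. It is not a single point, since otherwise $T$ would be a scalar plus a nilpotent and would have an eigenvalue. So $I$ has no isolated points. Call $\lambda$ {\em generic} if $\lambda\ne0$ and $q-\lambda$ is irreducible. By (F1), the generic points of $I$ are infinite in number and dense in $I$.

Fix a generic $\lambda\in I$, and let $K$ be as in~\eqref{eq:assoc} for $f=q-\lambda$. Then $K(s)$ is not invertible, and $\pi_K(q)\xi=\lambda\xi$ for some $\xi\ne0$. Lemma~\ref{lem:left} gives $\zeta$ with $\langle\xi,\zeta\rangle\ne0$ that is killed by the adjoint of $\pi_K(h(q)-h(\lambda))^m$. Write
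\[
(h(t)-h(\lambda))^m=(t-\lambda)^{m'}g(t),\qquad g(\lambda)\ne0.
\]
The vector $\pi_K(g(q))^*\zeta$ is not orthogonal to $\xi$, so it is nonzero, and it is killed by $\pi_K(q^*-\bar\lambda)^{m'}$. Hence $\pi_K(K^*)$ has a kernel. By Theorem~\ref{thm:rep}, $K^*$ is equivalent to $K$.

By~\eqref{eq:assoc}, the determinants of $q(X)-\lambda$ and $q^*(X)-\bar\lambda$ are therefore proportional, for each matrix size $j$. Evaluating at $X=0$ gives
\begin{equation}\label{eq:dets}
\det(q(X)-\lambda)=(\lambda/\bar\lambda)^j\det(q^*(X)-\bar\lambda).
\end{equation}
Let $q_{\rm top}$ be the homogeneous part of $q$ of highest degree. Comparing terms of highest degree in~\eqref{eq:dets} gives $\det q_{\rm top}(X)=(\lambda/\bar\lambda)^j\det q_{\rm top}^*(X)$. By (F2), neither side vanishes identically when $j$ is large. So $\lambda/\bar\lambda$ is the same for all generic $\lambda\in I$.

After replacing $q$ by $\omega q$ and adjusting $h$, we thus have $I\subseteq\mathbb R$. Now~\eqref{eq:dets} says that the characteristic polynomials of $q(X)$ and $q^*(X)$ agree at infinitely many points, hence everywhere. By (F3), $aq=q^*a$ for some $a\ne0$. The polynomial $a^*$ solves the same equation, so we may replace $a$ by its real or imaginary part. This proves~\eqref{eq:intertwine}.

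We next show that $Q=0$ in~\eqref{eq:NQ}. For $z$ outside a finite set, the roots $\lambda_i$ of $h-z$ are simple and generic. Then $(T-z)^{-1}=\sum_ih'(\lambda_i)^{-1}(q(s)-\lambda_i)^{-1}$ is in weak $L^1$. So, for such $z$,
\begin{equation}\label{eq:wegner}
\tau\big(1_{[0,\eta]}(|N+Q-z|)\big)=O(\eta).
\end{equation}
Suppose $Q\ne0$, and let $e_0$ be the projection onto $\ker Q^2$. Since $Q$ is nilpotent, $Qe_0\ne0$. Choose $\epsilon>0$ with $e=1_{[\epsilon,\infty)}(|Qe_0|)\ne0$. This projection commutes with $N$. The nonzero measure $\nu(B)=\tau(e1_B(N))$ is carried by $h(I)$, which has finite length. It has no atoms, because $T$ has no eigenvalues.

Let $B$ be the disc of radius $\delta<\epsilon/2$ about $z$, and put $e_B=e1_B(N)$. The operator $y=(Q-(N-z))e_B$ is bounded below by $\epsilon/2$ on the range of $e_B$. Since $Q^2e=0$,
\[
(N+Q-z)y=-(N-z)^2e_B .
\]
So $N+Q-z$ has norm at most $2\delta^2/\epsilon$ on the range of $y$, whose projection has trace $\nu(B)$. By~\eqref{eq:wegner}, $\nu(B)=O(\delta^2)$ for all but finitely many centers $z$. A non-atomic measure with this property vanishes on every set of finite length. This contradiction shows that $Q=0$.

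\smallskip
(ii) Necessity follows from (i). Suppose~\eqref{eq:intertwine} holds, with $\omega=1$ after rescaling $q$. Choose $a$ of minimal degree among all nonzero solutions of $aq=q^*a$. As above, we may take $a=a^*$. We claim that whenever $q-\lambda$ is irreducible,
\begin{equation}\label{eq:comax}
y_1a+y_2(q-\lambda)=1\quad\text{for some }y_1,y_2\in\Cx.
\end{equation}
Indeed, $a(q-\lambda)=(q^*-\lambda)a$, so by (F4) the left ideal generated by $a$ and $q-\lambda$ is principal. Its generator divides $q-\lambda$ on the right. If~\eqref{eq:comax} fails, it follows that $a=y(q-\lambda)$. But then $yq=q^*y$, contradicting the minimality of $a$.

If $a(s)$ were not invertible, then $\ker\pi(a)\ne0$ for some representation $\pi$ of $\Ac$. This kernel is invariant under $\pi(q)$. The restriction of $\pi(q)$ to it has an approximate eigenvalue $\lambda$, which lies in $\sigma(q(s))$. This contradicts~\eqref{eq:comax}. So $a(s)$ is invertible. Its spectrum is connected, so we may assume $a(s)>0$. Then $a(s)^{1/2}q(s)a(s)^{-1/2}$ is self-adjoint, and $p(s)$ is similar to a normal operator.

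\smallskip
(iii) If $q$ is a multiple of a self-adjoint polynomial, then $p(s)$ is normal. Conversely, suppose $p(s)$ is spectral, and choose $a$ as in the proof of (ii). Now~\eqref{eq:comax} holds for every $\lambda$. If $a$ were nonconstant, then by (F2) some $a(X)$ would be singular. Its kernel would contain an eigenvector of $q(X)$, contradicting~\eqref{eq:comax}. So $a$ is a scalar and $q=q^*$.
\end{proof}

The hypothesis of (iii) holds with $q=p-p(0)$ whenever the homogeneous part of $p$ of highest degree is irreducible. For all such $p$, the operator $p(s)$ is spectral only if $p$ is an affine function of a self-adjoint polynomial.

\begin{cor}
Let $p$ be a polynomial in $*$-free circular operators $c_1,\ldots,c_m$ and their adjoints. If, for some $i$, its degree in $c_i$ differs from its degree in $c_i^*$, then it fails to have the UNZA property and is not spectral.
\end{cor}
\begin{proof}
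The $c_i$ and $c_i^*$ freely generate $\Cx$, with $n=2m$, and the degree in each generator is additive on products. So~\eqref{eq:intertwine} forces $q$ to have the same degree in $c_i$ as in $c_i^*$. The same then holds for $p=h(q)$.
\end{proof}

This covers $c^2+c^*$, and every nonconstant polynomial in $c_1,\ldots,c_m$ without adjoints.

\begin{example}\label{ex:singular}
The operator $s_2(1+s_1^2)$ satisfies~\eqref{eq:intertwine} with $a=1+x_1^2$. It is similar to a self-adjoint operator, but is not normal. The operator $T=s_2s_1^2$ satisfies~\eqref{eq:intertwine} with $a=x_1^2$. It has real spectrum, since its nonzero spectrum is that of $s_1s_2s_1$. However, it is not spectral.

To see this, let $\pi=\pi_{x_1}$. By Theorem~\ref{thm:rep}, $\ker\pi(s_1)=\Cpx\xi$ and $\pi(s_2)$ is injective. By~\eqref{eq:state} and freeness, the spectral measure of $\pi(s_2)$ at $\xi$ is the semicircle law, so $\xi$ is not in the range of $\pi(s_2)$. Hence $\pi(T^*)=\pi(s_1)^2\pi(s_2)$ is injective, although $\pi(T)\xi=0$. By Lemma~\ref{lem:left} and Theorem~\ref{thm:finitetype}, $T$ is not spectral.
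\end{example}

\begin{rem}
Example~\ref{ex:singular} shows that the irreducibility hypothesis in Theorem~\ref{thm:poly}(ii) cannot be dropped. When~\eqref{eq:intertwine} holds and $q-\lambda$ factors at some of the points $\lambda\in\sigma(q(s))$, we do not have a complete criterion. For instance, we do not know whether $s_1s_2s_1^3$ is spectral. Our method also relies on the coefficients being finite matrices, so it does not apply to general DT-operators.
\end{rem}

\end{document}
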